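\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand\NN{\mathbb N}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\kk{\Bbbk}
\newcommand\mm{\mathfrak m}
\newcommand\xx{\mathbf x}
\newcommand\cL{\mathcal L}
\newcommand\minus{\smallsetminus}
\newcommand\up{{\uparrow}}
\newcommand\down{{\downarrow}}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\soc{soc}
\DeclareMathOperator\tp{top}
\DeclareMathOperator\im{im}
\DeclareMathOperator\sgn{sgn}
\DeclareMathOperator\codim{codim}

\begin{document}

\title[Socles, tops, and syzygies over convex cones]
{Socles, tops, and syzygies over\\ convex cones of real exponents}
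\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Socles are shown to detect injectivity for all multigraded modules over
the monoid algebra of any pointed convex cone in a finite-dimensional
real vector space.  Tops detect surjectivity under a Mittag-Leffler
condition that cannot be omitted.  These results free Miller's socle
criterion and real-exponent Nakayama lemma from their polyhedral and
finiteness hypotheses.  Miller's conjectured syzygy bound, that upset
and downset resolutions need length at most the rank~$n$, is proved for
piecewise linear modules over real polyhedral cones and for all modules
over normal affine semigroups.  For finitely presented modules over
$\RR^n$ or~$\ZZ^n$ with $n \geq 2$, the optimal bound is exactly $n-1$.
Without normality the conjecture fails already in rank~$1$.  The
conjecture that finite minimal resolutions exist in the discrete case
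fails even over a normal hypersurface.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s:intro}

\subsection*{Overview}

A multigraded module over a ring of polynomials with real exponents can
lack both minimal generators and simple submodules.  Miller \cite{M}
repaired these defects by defining socles and tops through limits along
faces of the cone of exponents.  His main theorem
\cite[Theorem~6.7]{M} asserts that a homomorphism is injective when it is
injective on socles.  Its dual \cite[Theorem~12.3]{M} is Nakayama's lemma
for real exponents.  Each carries two hypotheses.  The cone must be
polyhedral, and the module must embed in finitely many downset modules
or, dually, be covered by finitely many upset modules.

The first aim of this paper is to lift both restrictions.  The socle
criterion turns out to need no hypothesis on the module at all, and the
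cone can be round, or even not closed.  Nakayama's lemma holds over the
same cones for a class of modules containing all those whose graded
pieces have finite dimension.

The second aim is to pass from the presentations that Miller obtains
from his criterion \cite[Theorem~13.7]{M} to resolutions.  Tame modules
have finite resolutions by upset or downset modules
\cite[Theorem~6.12]{M-posets}, but the lengths produced there depend on
an auxiliary poset.  Miller conjectured that the rank of the grading
group is always enough \cite[Conjecture~13.14]{M}.  Geist and Miller
\cite{GM}, in their study of free and flat resolutions over
real-exponent polynomial rings, point out that no uniform bound for
finite upset resolutions was available.  Resolutions that are exact in a
stronger, relative sense obey different bounds \cite{BOOS,BBH} and are
not the subject here.

\subsection*{Main results}

The rest of this Introduction illustrates the difficulties and lists the
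theorems.  Definitions are gathered in Section~\ref{s:background}.
Sections~\ref{s:socles} and~\ref{s:tops} can be read independently of
Sections~\ref{s:arrangements}--\ref{s:discrete}.

\subsection{Issues beyond the polyhedral case}

\begin{example}\label{e:round}
Order $Q = \RR^3$ by a closed circular cone~$Q_+$, and consider the
indicator module of the downset $D = Q \minus Q_+$.  Each $q \in D$ is
strictly separated from~$Q_+$ by a tangent plane of the cone, and hence
by all nearby tangent planes.  Every nonzero homogeneous element
therefore survives forever along infinitely many extreme rays, although
it dies along every interior ray.  No element singles out a face.  The
proof of the socle criterion in~\cite{M} chooses a minimal member of a
finite collection of local shapes, and here the collection is infinite.
\end{example}

\begin{question}\label{q:socle}
Do socles still detect injectivity over such cones, and for which
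modules?
\end{question}

\begin{question}\label{q:length}
How long must a resolution by upset or downset modules be?
\end{question}

\subsection{Socles and Nakayama's lemma}

The answer to Question~\ref{q:socle} and its dual hold over every pointed
convex cone of finite dimension:
\begin{itemize}
\item
Theorem~\ref{t:socle}: a homomorphism of arbitrary modules is injective
if and only if it is injective on socles;
\item
Corollary~\ref{c:irreducible}: every downset is the union of the
coprincipal downsets given by its cogenerators; and
\item
Theorem~\ref{t:top}: a homomorphism to a Mittag-Leffler module is
surjective if it is surjective on tops, and the converse holds when the
kernel is Mittag-Leffler.
\end{itemize}
Some hypothesis in Nakayama's lemma is unavoidable, even for free modules
in one variable (Example~\ref{e:free}).

\subsection{Lengths of resolutions}

For a grading group of rank~$n$, the answers to Question~\ref{q:length}
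are
\begin{itemize}
\item
Theorem~\ref{t:syzygy}: length~$n$ suffices for piecewise linear (PL)
modules over real polyhedral groups, using finitely many summands, and
for all modules over normal affine semigroups;
\item
Theorem~\ref{t:lower}: length at least $n-1$ is needed over every
polyhedral group; and
\item
Corollary~\ref{c:exact}: for finitely presented modules over $\RR^n$
or~$\ZZ^n$ with $n \geq 2$, the best bound is exactly $n-1$, one less
than in Hilbert's syzygy theorem.
\end{itemize}
The last item confirms, for these modules, the suggestion in
\cite[Remark~13.15]{M} that the rank might be a strict bound.  Two
conjectures from~\cite{M} are false as stated, by
\begin{itemize}
\item
Theorem~\ref{t:rank-one}: no bound holds across discrete polyhedral
groups of rank~$1$; and
\item
Theorem~\ref{t:minimal}: a finitely generated module over a normal affine
semigroup ring can have no finite minimal upset resolution.
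\end{itemize}
The bound for tame real modules that are not PL is not settled here.
Neither is the existence of finite dense resolutions over real polyhedral
groups \cite[Conjecture~13.10]{M}.

\section{Algebra over ordered vector spaces}\label{s:background}

This section fixes notation and restates the definitions from~\cite{M}
in a form that makes sense without polyhedrality.  The field~$\kk$ is
arbitrary throughout.

\subsection{Modules and faces}

A \emph{module} over a poset~$Q$ is a functor $q \mapsto M_q$ to
$\kk$-vector spaces.  For an upset or downset~$S$, the module $\kk[S]$ is
$\kk$ on~$S$ and $0$ elsewhere, with identity maps inside~$S$.  The
principal upset and downset at~$q$ are $\up q$ and~$\down q$.  A module
is \emph{finitely presented} if it is the cokernel of a map between
finite direct sums of modules $\kk[\up q]$.  When $Q$ is a partially
ordered abelian group, modules are $Q$-graded $\kk[Q_+]$-modules, and
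$\xx^v$ denotes the monomial of degree $v \in Q_+$.  The \emph{Matlis
dual} has $(M^\vee)_q = \Hom_\kk(M_{-q},\kk)$.

\begin{defn}\label{d:ordered}
An \emph{ordered vector space} is a finite-dimensional real vector
space~$Q$ with a convex cone $Q_+$ such that $Q_+ \cap -Q_+ = \{0\}$.
Its order is $a \preceq b \Leftrightarrow b - a \in Q_+$.  A \emph{face}
is a convex subcone $\sigma \ni 0$ such that $u + v \in \sigma$ with
$u,v \in Q_+$ implies $u,v \in \sigma$.  Its relative interior
is~$\sigma^\circ$.
\end{defn}

Three facts are used freely; see \cite[\S6, \S18]{Roc}.
\begin{itemize}
\item
If $u \in \sigma^\circ$ and $v \in \sigma$ then
$u - \varepsilon v \in \sigma^\circ$ for all small $\varepsilon > 0$.
\item
The relative interiors of the faces are nonempty and partition~$Q_+$.
\item
A face meeting $\sigma^\circ$ contains~$\sigma$, and a face properly
containing~$\sigma$ has larger dimension.
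\end{itemize}
By the first of these,
$$
  J(a,\sigma) = a - \sigma^\circ - Q_+
$$
is a directed downset in which the sequence $a - u/k$ is cofinal for any
$u \in \sigma^\circ$.  Moreover $J(a,\sigma) \subseteq J(a',\sigma')$
whenever $a \preceq a'$ and $\sigma \supseteq \sigma'$.

\subsection{Socles and tops}

\begin{defn}\label{d:socle}
Fix a module~$M$ over an ordered vector space and faces
$\sigma \supseteq \tau$.
\begin{enumerate}
\item
The module $\delta^\sigma M$ has
$(\delta^\sigma M)_a = \varinjlim_{q \in J(a,\sigma)} M_q$.  An element
$z \in M_b$ \emph{divides} $s \in (\delta^\sigma M)_a$ if
$b \in J(a,\sigma)$ and $z$ maps to~$s$.
\item
The submodule $W^\sigma_\tau M \subseteq \delta^\sigma M$ consists of the
elements that are killed by $\xx^v$ for all $v \in Q_+ \minus \tau$ and
map to~$0$ in $\delta^{\sigma'} M$ for all faces~$\sigma'$ with
$\tau \subseteq \sigma' \subsetneq \sigma$.
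\item
The \emph{socle along~$\tau$} is
$\soc_\tau M = \bigoplus_{\sigma \supseteq \tau} \soc_\tau^\sigma M$,
graded by $Q/\RR\tau$, where
$$
  (\soc^\sigma_\tau M)_{a + \RR\tau}
  = \varinjlim_{a' \in a + \RR\tau} (W_\tau^\sigma M)_{a'}.
$$
\item
A \emph{cogenerator} along~$\tau$ with \emph{nadir}~$\sigma$ is a
homogeneous element of $W^\sigma_\tau M$ whose class in the socle is
nonzero.
\end{enumerate}
\end{defn}

\begin{defn}\label{d:top}
Fix a module~$M$ over an ordered vector space and faces
$\xi \supseteq \rho$.
\begin{enumerate}
\item
The module $\partial^\xi M$ has
$(\partial^\xi M)_b = \varprojlim_{q \in b + \xi^\circ + Q_+} M_q$.
\item
The module $G^\xi_\rho M$ is the quotient of $\partial^\xi M$ by the
images of $\xx^v$ for all $v \in Q_+ \minus \rho$ and the images of
$\partial^{\xi'} M$ for all faces~$\xi'$ with
$\rho \subseteq \xi' \subsetneq \xi$.
\item
The \emph{top along~$\rho$} is
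$\tp_\rho M = \bigoplus_{\xi \supseteq \rho} \tp^\xi_\rho M$, where
$$
  (\tp^\xi_\rho M)_{b + \RR\rho}
  = \varprojlim_{b' \in b + \RR\rho} (G^\xi_\rho M)_{b'}.
$$
\end{enumerate}
\end{defn}

For polyhedral cones these are \cite[Definitions~4.34 and~11.29]{M},
written out degree by degree.

\subsection{Indicator resolutions}

A \emph{real polyhedral group} is an ordered vector space spanned by a
closed polyhedral cone~$Q_+$.  A \emph{discrete polyhedral group} is a
free abelian group~$Q$ generated by a finitely generated submonoid~$Q_+$
with no nonzero units.  It is \emph{normal} if $Q_+$ contains every point
of~$Q$ in its real cone.  The notations $\RR^n$ and~$\ZZ^n$ refer to the
componentwise order.

\begin{defn}[{\cite[Definitions~13.1 and~13.13]{M}}]\label{d:res}
An \emph{upset resolution} of~$M$ is an exact sequence
$\cdots \to F_1 \to F_0 \to M \to 0$ of which each $F_j$ is a direct sum
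of upset modules.  A \emph{downset resolution}
$0 \to M \to E^0 \to E^1 \to \cdots$ is defined dually.  Either is
\emph{finite} if it has finitely many summands in all.  The least lengths
of such resolutions, finite or not, are the \emph{upset-dimension} and
\emph{downset-dimension} of~$M$.  The larger of the two is its
\emph{indicator-dimension}.
\end{defn}

Pullback along any order-preserving map, including restriction to a
subposet, preserves upset and downset resolutions.

A subset of a real vector space is \emph{PL} if it is a finite union of
convex polyhedra, each an intersection of finitely many open or closed
half-spaces.  The only property of PL modules needed here is that each
is the cokernel of a map between finite direct sums of modules $\kk[U]$
for PL upsets~$U$ \cite[Theorem~6.12]{M-posets}.  Finitely presented
modules are tame, and over real polyhedral groups they are PL.

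\section{Essential property of socles}\label{s:socles}

In this section $Q$ is any ordered vector space.  The goal is to push an
arbitrary element up to a cogenerator (Theorem~\ref{t:socle}).  Finiteness
of the set of faces is replaced by two minimizations of dimension, one
selecting the face~$\tau$ and the other the nadir~$\sigma$.

\begin{defn}
For a homogeneous element~$z$ of a module, set
$$
  \Sigma(z) = \{v \in Q_+ \mid \xx^v z \neq 0\}.
$$
A \emph{multiple} of~$z$ is an element $\xx^v z$ with $v \in \Sigma(z)$.
\end{defn}

The set $\Sigma(z)$ is closed under going down in~$Q_+$, so
$\Sigma(z') \subseteq \Sigma(z)$ for every multiple~$z'$ of~$z$.  A
homogeneous element $s \in W^\sigma_\tau M$ is a cogenerator precisely
when $\Sigma(s) = \tau$.

\begin{lemma}\label{l:face}
For any homogeneous $z \neq 0$ there are a face~$\sigma$ and a vector
$u \in \sigma^\circ \cap \Sigma(z)$ such that
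$$
  u' \in \sigma^\circ,\quad v \in Q_+,\quad u' + v \in \Sigma(z)
  \quad\Longrightarrow\quad v \in \sigma.
$$
In particular, $\Sigma(\xx^u z) \subseteq \sigma$.
\end{lemma}
\begin{proof}
Some face has relative interior meeting $\Sigma(z)$, since
$0 \in \Sigma(z)$.  Choose such a face~$\sigma$ of maximal dimension.
The face whose relative interior contains $u' + v$ contains both $u'$
and~$v$.  It therefore contains~$\sigma$, so it equals~$\sigma$ by
maximality.
\end{proof}

\begin{lemma}\label{l:closed}
Fix $y \in (\delta^\sigma M)_a$ and $v \in \sigma$.  If
$tv \in \Sigma(y)$ for all $0 \leq t < 1$, then $v \in \Sigma(y)$.
\end{lemma}
\begin{proof}
For $u \in \sigma^\circ$ and small $\varepsilon > 0$,
$$
  a + v - u = a + (1-\varepsilon)v - (u - \varepsilon v)
  \in J\bigl(a + (1-\varepsilon)v, \sigma\bigr).
$$
Hence $J(a+v,\sigma)$ is the increasing union of the sets
$J(a+tv,\sigma)$ for $t < 1$.  Consequently $(\delta^\sigma M)_{a+v}$ is
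the direct limit of the spaces $(\delta^\sigma M)_{a+tv}$.  An element
that vanishes in a direct limit vanishes at some stage.
\end{proof}

\begin{prop}\label{p:tau}
If $y \in \delta^\sigma M$ is nonzero and homogeneous with
$\Sigma(y) \subseteq \sigma$, then $y$ has a multiple~$s$ such that
$\Sigma(s)$ is a face contained in~$\sigma$.
\end{prop}
\begin{proof}
Among all multiples~$s$ of~$y$ and faces~$\tau$ with
$\Sigma(s) \subseteq \tau \subseteq \sigma$, choose a pair with
$\dim\tau$ minimal.

Every multiple~$s'$ of~$s$ has $\Sigma(s')$ meeting~$\tau^\circ$.  Indeed,
Lemma~\ref{l:face} provides a face~$\tau'$ whose relative interior meets
$\Sigma(s') \subseteq \tau$, along with a multiple~$s''$ of~$s'$ such that
$\Sigma(s'') \subseteq \tau'$.  The first property gives
$\tau' \subseteq \tau$, and the second then gives $\tau' = \tau$ by
minimality.

Fix $u \in \tau^\circ$, and suppose that
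$t_0 = \sup\{t \geq 0 \mid tu \in \Sigma(s)\}$ is finite.  Then
$s' = \xx^{t_0 u} s$ is nonzero by Lemma~\ref{l:closed}, so $\Sigma(s')$
contains some $w \in \tau^\circ$.  Since $\varepsilon u \preceq w$ for
small $\varepsilon > 0$, it follows that
$(t_0 + \varepsilon)u \in \Sigma(s)$, which is a contradiction.  Thus
$\Sigma(s)$ contains all of $\RR_+ u$.  Each element of~$\tau$ precedes a
point of $\RR_+ u$, so $\Sigma(s) = \tau$.
\end{proof}

\begin{thm}[Essentiality of socles]\label{t:socle}
Fix a homomorphism $\varphi: M \to N$ of arbitrary modules over any
ordered vector space.
\begin{enumerate}
\item
Every nonzero homogeneous element of~$M$ divides a cogenerator of~$M$.
\item
The map $\varphi$ is injective if and only if $\soc_\tau \varphi$ is
injective for all faces~$\tau$.
\end{enumerate}
\end{thm}
\begin{proof}
Fix $0 \neq z \in M_b$.  Call a face~$\sigma$ \emph{admissible} if $z$
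divides a nonzero element $y \in \delta^\sigma M$ with
$\Sigma(y) \subseteq \sigma$.

The face~$\sigma$ from Lemma~\ref{l:face} is admissible.  To see this,
take $u$ from that lemma and let $y$ be the image of~$z$ in
$(\delta^\sigma M)_{b+u}$.  It is nonzero because it maps to
$\xx^u z \neq 0$ in~$M_{b+u}$.  If $v \in \Sigma(y)$, then $z$ has nonzero
image in degree $b + u/2 + v$, because this degree lies in
$J(b+u+v,\sigma)$.  Lemma~\ref{l:face} then yields $v \in \sigma$.

Now let $\sigma$ be an admissible face of minimal dimension.  By
Proposition~\ref{p:tau}, $z$ divides some $s \in \delta^\sigma M$ such
that $\Sigma(s) = \tau$ is a face contained in~$\sigma$.  Suppose that
$s$ has nonzero image $s' \in \delta^{\sigma'} M$ for a face~$\sigma'$
with $\tau \subseteq \sigma' \subsetneq \sigma$.  Then $z$ divides~$s'$,
and $\Sigma(s') \subseteq \Sigma(s) = \tau \subseteq \sigma'$.  This makes
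$\sigma'$ admissible, contrary to minimality.  Therefore
$s \in W^\sigma_\tau M$, and $s$ is a cogenerator.

For the second claim, each step in Definition~\ref{d:socle} preserves
injections.  Conversely, a nonzero homogeneous $z \in \ker\varphi$ divides
a cogenerator~$s$ along some face~$\tau$.  As $s$ is an image of~$z$, its
class is a nonzero element in the kernel of $\soc_\tau\varphi$.
\end{proof}

\begin{cor}\label{c:irreducible}
Every downset~$D$ in an ordered vector space is the union of the downsets
$a + \tau - \sigma^\circ - Q_+$, where $(a,\tau,\sigma)$ runs over the
degrees, faces, and nadirs of the cogenerators of\/~$\kk[D]$.
\end{cor}
\begin{proof}
A cogenerator stays nonzero in degree $a + v$ for all $v \in \tau$, which
forces $J(a+v,\sigma) \subseteq D$.  Each $b \in D$ lies in some
$J(a,\sigma)$ by Theorem~\ref{t:socle}.
\end{proof}

\begin{example}
In Example~\ref{e:round}, let $a \neq 0$ lie on an extreme ray~$\tau$,
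and set $\sigma = Q_+$.  The module $\delta^\sigma\kk[D]$ is nonzero
exactly outside the interior of~$Q_+$, so its basis vector~$s$ in
degree~$a$ has $\Sigma(s) = \tau$.  Since $(\delta^\tau \kk[D])_a = 0$,
this $s$ is a cogenerator along~$\tau$ with nadir~$Q_+$.  It thus singles
out one ray, which none of its divisors does.
\end{example}

\begin{remark}
For polyhedral cones, Theorem~\ref{t:socle} can also be extracted from
\cite[Theorem~6.7]{M}, because cyclic submodules embed in downset
modules.  That reduction says nothing about other cones, and the proof
above does not use it.
\end{remark}

\section{Essential property of tops}\label{s:tops}

Again $Q$ is any ordered vector space.  Nakayama's lemma is deduced
in~\cite{M} from a duality between tops and socles, which needs
finite-dimensional limits.  Here that duality is replaced by a pairing,
which always exists.  The pairing detects enough as soon as inverse
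limits reach the elements that they should.

\begin{defn}\label{d:ML}
A module~$M$ is \emph{Mittag-Leffler} if, for every descending sequence
$q_0 \succeq q_1 \succeq \cdots$, the images of the maps
$M_{q_k} \to M_{q_0}$ are eventually constant.
\end{defn}

This holds if every $M_q$ has finite dimension.  It also holds if
$M_p \to M_q$ merely has finite rank whenever $p \prec q$.  Along any
descending sequence, the tower obtained from a Mittag-Leffler module has
$\varprojlim^1 = 0$, and its inverse limit surjects onto the eventual
image in each term \cite[\S3.5]{Wei}.

\begin{thm}[Essentiality of tops]\label{t:top}
Fix a homomorphism $\varphi: N \to M$ of modules over any ordered vector
space.
\begin{enumerate}
\item
If $M$ is Mittag-Leffler and $\tp_\rho\varphi$ is surjective for all
faces~$\rho$, then $\varphi$ is surjective.
\item
If $\varphi$ is surjective and $\ker\varphi$ is Mittag-Leffler, then
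$\tp_\rho\varphi$ is surjective for all faces~$\rho$.
\end{enumerate}
\end{thm}
\begin{proof}
Suppose that $\varphi$ is not surjective in degree~$q$.  Choose a nonzero
functional $f \in (M^\vee)_{-q}$ on~$M_q$ that vanishes on
$\varphi(N_q)$.  By Theorem~\ref{t:socle}, $f$ divides a cogenerator~$s$
of~$M^\vee$, say of degree~$-b$, along~$\rho$, with nadir~$\xi$.  In
particular $q \in b + \xi^\circ + Q_+$.

Evaluation pairs the direct limit $(\delta^\xi M^\vee)_{-b}$ with the
inverse limit $(\partial^\xi M)_b$.  The maps that change the degree or
the face are adjoint under these pairings.  Pairing with~$s$ is the
functional $m \mapsto f(m_q)$.  Because $s \in W^\xi_\rho M^\vee$, this
functional descends to $(G^\xi_\rho M)_b$.  It therefore defines a
functional on $(\tp^\xi_\rho M)_{b + \RR\rho}$, which vanishes on the
image of $\tp_\rho\varphi$.  To prove the first claim it suffices to show
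that this functional is nonzero.

Fix $u \in \xi^\circ$ and $w \in \rho^\circ$.  The sequence
$q_k = b - kw + u/k$ is descending and coinitial in
$V = b + \RR\rho + \xi^\circ + Q_+$, and $q_k \preceq q$ for large~$k$.
For such~$k$ the composite $M_{q_k} \to M_q \xrightarrow{f} \kk$ is
nonzero, since it represents $\xx^{kw} s \neq 0$.  Thus $f$ is nonzero on
the eventual image in~$M_q$.  The Mittag-Leffler condition provides
$m \in \varprojlim_V M$ with $f(m_q) \neq 0$.  This~$m$ restricts to
compatible elements of $(\partial^\xi M)_{b'}$ for all
$b' \in b + \RR\rho$.  Their classes form the required element of the
top.

For the second claim, let $K = \ker\varphi$.  Fix any degree~$b$ and
faces $\xi \supseteq \rho$, with $u$ and~$w$ as before.  Vanishing of
$\varprojlim^1$ for~$K$ shows that every lower closure functor
$\partial^{\xi'}$ is exact on $0 \to K \to N \to M \to 0$.  Hence
$$
  G^\xi_\rho K \to G^\xi_\rho N \to G^\xi_\rho M \to 0
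$$
is exact.  Along the sequence $b - kw$, which is coinitial in
$b + \RR\rho$, the kernels of $G^\xi_\rho N \to G^\xi_\rho M$ therefore
form a quotient of the tower
$T_k = (\partial^\xi K)_{b - kw} = \varprojlim_j K_{b - kw + u/j}$.
Since $\varprojlim^1$ is right-exact on towers, it is enough to show that
$\varprojlim^1 T_k = 0$.  The five-term exact sequence for the composite
$\varprojlim_k \varprojlim_j$ embeds this space in the first derived
limit of the doubly indexed system $K_{b - kw + u/j}$.  That derived
limit can be computed on the cofinal diagonal $j = k$, where it vanishes
because $K$ is Mittag-Leffler.
\end{proof}

\begin{example}\label{e:free}
Over $Q = \RR$, let $M$ be free on generators $e_j$ of degree $1/j$ for
$j \geq 1$.  Let $N \subseteq M$ be freely generated by the elements
$e_j - \xx^{1/j - 1/(j+1)} e_{j+1}$.  Both modules vanish in negative
degrees, so their tops along~$\RR_+$ are zero.  For both,
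$\partial^{\{0\}} \to \partial^{\RR_+}$ is an isomorphism, including in
degree~$0$, where both sides vanish.  Their tops along~$\{0\}$ therefore
have the listed generators as bases.  The inclusion $N \subseteq M$ is an
isomorphism on all tops, but its cokernel is $\kk[(0,\infty)]$.
\end{example}

\section{Resolutions from hyperplane arrangements}\label{s:arrangements}

The syzygy bound in Theorem~\ref{t:syzygy} comes from the cells of an
arrangement in~$\RR^n$.  Their codimensions are at most~$n$, however many
hyperplanes there are.  For periodic arrangements, complexes of this kind
are due to Faber, Muller, and Smith \cite{FMS}, and they underlie the
toric resolutions of the diagonal of Hanlon, Hicks, and Lazarev
\cite{HHL} and Favero and Huang \cite{FH}.  In particular, the upset bound
for finitely generated modules over normal affine semigroup rings follows
from~\cite{FMS}.  The version below allows arbitrary arrangements, which
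is what real exponents require.

\begin{defn}\label{d:arrangement}
Fix affine functions $\ell_1,\dots,\ell_m$ on a real vector space of
dimension~$n$ and closed discrete sets $T_1,\dots,T_m \subset \RR$.  Let
$\Lambda_i$ be the chain of components of $\RR \minus T_i$, and give
$\Lambda = \prod_i \Lambda_i$ the product order.  For a point~$x$, define
$x^-$ and~$x^+$ in~$\Lambda$ by requiring that $x^\pm_i$ contain
$\ell_i(x) \pm \varepsilon$ for all small $\varepsilon > 0$.  The
\emph{cells} are the nonempty fibers~$F$ of the map
$x \mapsto (x^-,x^+)$, and $F^\pm$ denotes the value on~$F$.  An element
$w \in \Lambda$ is \emph{attained} if $w = x^- = x^+$ for some~$x$.
\end{defn}

The cells are relatively open convex polyhedra forming a locally finite
decomposition.  If $E$ lies in the closure of~$F$, then
$E^- \preceq F^- \preceq F^+ \preceq E^+$.

\begin{prop}\label{p:cellular}
For every $\Lambda$-module~$N$ there are complexes
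\begin{align*}
  &0 \to K_n \to \cdots \to K_0 \to N \to 0,
  & K_j &= \bigoplus_{\codim F = j} N_{F^-} \otimes \kk[\up F^+],
\\
  &0 \to N \to K^0 \to \cdots \to K^n \to 0,
  & K^j &= \prod_{\codim F = j} N_{F^+} \otimes \kk[\down F^-],
\end{align*}
which are functorial in~$N$ and exact in every attained degree.
\end{prop}
\begin{proof}
For $p,w \in \Lambda$, the set
\begin{align*}
  X(p,w)
  &= \{x \mid p \preceq x^- \text{ and } x^+ \preceq w\}
\\&= \{x \mid \inf p_i < \ell_i(x) < \sup w_i \text{ for all } i\}
\end{align*}
is an open convex union of cells.  It is empty unless $p \preceq w$.  It
is nonempty if $p \preceq w$ and either $p$ or~$w$ is attained.

Orient the cells, giving the $n$-cells the ambient orientation.  Let
$B(p,w)$ be the complex of finitely supported cellular cochains
on~$X(p,w)$, graded by codimension.  It computes cohomology with compact
support.  So when $X(p,w)$ is nonempty, $B(p,w)$ resolves~$\kk$ by the map
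sending each $n$-cell to~$1$.  Extension by zero makes $B(p,w)$
contravariant in~$p$ and covariant in~$w$.  Set
$$
  (K_\bullet)_w = B(-,w) \otimes_\Lambda N
  \quad\text{and}\quad
  (K^\bullet)_p = \Hom_\Lambda\bigl(B(p,-),N\bigr).
$$
These have the stated terms, because
$$
  B_j(-,w) = \bigoplus_{F^+ \preceq\, w} \kk[\down F^-]
  \quad\text{and}\quad
  B_j(p,-) = \bigoplus_{F^- \succeq\, p} \kk[\up F^+]
$$
are sums of representable functors, $F$ running over cells of
codimension~$j$.

If $w$ is attained, then $B(-,w)$ is a projective resolution of the
projective $\Lambda^{\mathrm{op}}$-module $\kk[\down w]$.  The augmented
complex is therefore split exact, so tensoring with~$N$ yields a
resolution of~$N_w$.  If $p$ is attained, then $B(p,-)$ is likewise a
split resolution of $\kk[\up p]$, and applying $\Hom_\Lambda(-,N)$ yields
a resolution of~$N_p$.
\end{proof}

\begin{lemma}\label{l:signs}
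For any PL module~$M$ over a real polyhedral group~$Q$, there are
order-preserving affine functions $\ell_1,\dots,\ell_m$ on~$Q$ such that
$M$ is the pullback of a finite-dimensional module along
$\sgn\ell: Q \to \{-,0,+\}^m$.
\end{lemma}
\begin{proof}
A PL upset~$U$ that is the union of nonempty convex polyhedra~$Y$ is also
the union of the sets $Y + Q_+$.  By Fourier--Motzkin elimination, each
$Y + Q_+$ is cut out by finitely many inequalities $\ell \geq 0$ or
$\ell > 0$.  Each such $\ell$ is bounded below on a translate of~$Q_+$, so
it preserves order.

Present $M$ by finitely many PL upsets, and list all the functions that
arise from them in this way.  Each of these upsets~$U$ is then the
preimage of the upset $\widetilde U \subseteq \{-,0,+\}^m$ generated by
$\sgn\ell(U)$.  Since $Q$ is directed, a nonzero map
$\kk[U'] \to \kk[U]$ is a scalar multiple of an inclusion, and
$U' \subseteq U$ implies $\widetilde U' \subseteq \widetilde U$.  The
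presentation matrix therefore defines a map between sums of the modules
$\kk[\widetilde U]$, whose cokernel pulls back to~$M$.
\end{proof}

\begin{thm}[Syzygy theorem]\label{t:syzygy}
Fix a polyhedral group~$Q$ of rank~$n$.
\begin{enumerate}
\item
If $Q$ is real, then every PL module has a finite PL upset resolution and
a finite PL downset resolution, both of length at most~$n$.
\item
If $Q$ is discrete and normal, then every module has indicator-dimension
at most~$n$.
\end{enumerate}
\end{thm}
\begin{proof}
In the real case, write $M = (\sgn\ell)^* N$ by Lemma~\ref{l:signs}.
Choose one point of~$Q$ for each sign vector that occurs.  Take
$\varepsilon > 0$ smaller than every nonzero value of every $|\ell_i|$ at
these finitely many points.  With $T_i = \{-\varepsilon,\varepsilon\}$,
the poset $\Lambda$ is $\{-,0,+\}^m$, and every sign vector that occurs
is attained.  There are finitely many cells.  The complexes in
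Proposition~\ref{p:cellular} thus pull back to the desired resolutions.

In the discrete case, let $\ell_1,\dots,\ell_m$ be integer linear
functions defining the facets of the cone in $Q \otimes \RR$, and take
$T_i = \frac 12 + \ZZ$, so that $\Lambda = \ZZ^m$.  Normality makes
$\ell: Q \to \ZZ^m$ an order embedding, and every point of its image is
attained.  The $\ZZ^m$-module with
$N_w = \varinjlim_{\ell(q) \preceq w} M_q$ restricts to~$M$, so
$K_\bullet$ restricts to an upset resolution of~$M$.  Each $K^j$ is a
product of injective $\ZZ^m$-modules, so it is injective.  Every
injective $\ZZ^m$-graded module over a polynomial ring in $m$ variables is
a direct sum of downset modules \cite[Theorem~11.30]{MS}.  Hence
$K^\bullet$ restricts to a downset resolution of~$M$.
\end{proof}

\section{Sharp bounds for finitely presented modules}\label{s:sharp}

Upset modules are more plentiful than free ones.  Section~\ref{b:upper}
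shows that this shortens resolutions over $\RR^n$ and~$\ZZ^n$ by one step.
Section~\ref{b:lower} shows that no more can be saved, over any polyhedral
group.

\subsection{Saving one step}\label{b:upper}

The idea is to resolve in $n-1$ directions and decompose into intervals
in the last.  The relations ending those intervals are then absorbed into
the upsets.

\begin{thm}\label{t:upper}
For $n \geq 2$, every finite-dimensional module over a product of $n$
finite chains has finite upset and downset resolutions of length at most
$n-1$.  The same holds for finitely presented modules over $\RR^n$
and~$\ZZ^n$.
\end{thm}
\begin{proof}
A finitely presented module is pulled back from the finite grid
determined by the coordinates of its generators and relations.  Vector
space duality exchanges upset and downset resolutions on that grid.  It
therefore suffices to find an upset resolution of a finite-dimensional
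module~$M$ over $X \times Y$, where $Y$ is a finite chain and $X$ is a
product of $d = n-1 \geq 1$ finite chains.

Realize $X$ as the poset~$\Lambda$ for the coordinate functions
on~$\RR^d$, so that all of its elements are attained.  Applying
Proposition~\ref{p:cellular} to $M(-,y)$, functorially in $y \in Y$, gives
a resolution $H_\bullet \to M$ of length~$d$.  Its terms are finite sums
of external products $\kk[\up x] \boxtimes M(x',-)$.  Modules over~$Y$
decompose into intervals, so each term can be written
$$
  H_j = \bigoplus_\alpha \kk[\up x_\alpha] \boxtimes \kk[b_\alpha,c_\alpha),
$$
where $c_\alpha = \infty$ is allowed.  Let $\bar H_\bullet$ be the complex
of $Y$-modules $H_\bullet(\hat 1,-)$ at the maximum $\hat 1 \in X$.  For
each $x \in X$, the complex $H_\bullet(x,-)$ is the subcomplex of
$\bar H_\bullet$ made of the intervals with $x_\alpha \preceq x$.

Choose a surjective quasi-isomorphism $\psi: P_\bullet \to \bar H_\bullet$
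from a nonnegative complex of finite-dimensional projective $Y$-modules.
It can be taken to have length~$d$.  Indeed, $\bar H_\bullet$ has homology
only in degree~$0$, so the cokernel of $P_{d+1} \to P_d$ embeds in
$P_{d-1}$.  That cokernel is projective because $Y$ is a chain.  Replace
$P_d$ by it and discard the higher terms.

Define a complex of $(X \times Y)$-modules by
$$
  F_j(x,-) = \psi^{-1}\bigl(H_j(x,-)\bigr) \subseteq P_j.
$$
The map $F_\bullet \to H_\bullet$ is surjective, and its kernel
$\kk[X] \boxtimes \ker\psi$ is acyclic.  Thus $F_\bullet$ resolves~$M$.

Finally, a surjection from a projective module is a projective cover plus
a zero map.  Hence
$P_j \cong P_j' \oplus \bigoplus_\alpha \kk[\up b_\alpha]$, where $\psi$
kills the projective module~$P'_j$ and takes $\kk[\up b_\alpha]$ onto
$\kk[b_\alpha,c_\alpha)$.  In these terms
$$
  F_j \cong (\kk[X] \boxtimes P'_j) \oplus \bigoplus_\alpha
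  \kk\bigl[(\up x_\alpha \times \up b_\alpha) \cup (X \times \up c_\alpha)\bigr],
$$
where $\up\infty$ is empty.  This is a finite direct sum of upset modules.
\end{proof}

\subsection{Lower bounds from tori}\label{b:lower}

A finite poset has only finitely many upsets, but it can carry continuous
families of modules.  Testing a generic member of a family against a fixed
finite set of modules is Oppermann's method for bounding representation
dimension \cite{Opp}.  The next proof applies it to local systems on a
torus.

A \emph{crown} is a poset in which every element is minimal or maximal and
whose Hasse diagram is a cycle.

\begin{prop}\label{p:torus}
A product~$P$ of $d \geq 1$ crowns has a finite-dimensional module of
upset-dimension at least~$d$.
\end{prop}
\begin{proof}
Unroll each crown into an infinite zigzag, and let $\widetilde P$ be the
product of these.  Its order complex is contractible, and $\ZZ^d$ acts on
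it freely with quotient~$P$.  A relation $p \preceq p'$ lifts uniquely
once a lift of~$p$ is chosen.  Set $R = \kk[\ZZ^d]$.  Two exact functors
pass between $R$-modules and $P$-modules.

For an $R$-module~$A$, let $(\cL A)_p$ be the space of
$\ZZ^d$-equivariant functions from the fiber over~$p$ to~$A$.  Lifting
relations makes $\cL A$ a $P$-module.  After choosing one point in each
fiber, $\cL A$ is a copy of~$A$ in every degree, with structure maps given
by fixed monomials of~$R$.

For a $P$-module~$N$, let $\Psi N$ be the simplicial chain complex
of~$\widetilde P$ with coefficients in the pullback of~$N$, so that
$$
  \Psi_i N = \bigoplus_{\tilde p_0 \prec \dots \prec \tilde p_i} N_{p_0}.
$$
Translation makes it a complex of $R$-modules.  Evaluation at $\tilde p_0$
identifies $\Psi\cL A$ with the chains on~$\widetilde P$ with constant
coefficients~$A$.  The augmentation $\Psi\cL A \to A$ is therefore a
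natural $R$-linear quasi-isomorphism.

For each upset $U \subseteq P$, the space $\Hom(\kk[U],\cL A)$ is the
kernel of a map between finite powers of~$A$.  This map is given by a
matrix over~$R$ that does not depend on~$A$.  There are finitely many~$U$,
so a single nonzero $f \in R$ makes all of these matrices equivalent
over~$R_f$ to diagonal matrices with entries $0$ and~$1$.  Consequently
every functor $\Hom(\kk[U],\cL-)$ is exact on $R_f$-modules.

Choose a maximal ideal $\mm \not\ni f$.  Its residue field~$\kappa$ is
finite over~$\kk$, so $\cL\kappa$ has finite dimension.  Let $A_\bullet$
be the Koszul resolution of~$\kappa$ over the $d$-dimensional regular
local ring~$R_\mm$.  Then $\cL A_\bullet \to \cL\kappa \to 0$ is exact,
and it stays exact under $\Hom(F,-)$ for any direct sum~$F$ of upset
modules.

Suppose that $\cL\kappa$ has an upset resolution $F_\bullet$ of length
less than~$d$.  By the previous sentence, the identity of $\cL\kappa$
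lifts to a chain map $F_\bullet \to \cL A_\bullet$, which is a
quasi-isomorphism.  Applying~$\Psi$ yields a quasi-isomorphism
$$
  \operatorname{Tot}\Psi F_\bullet \to
  \operatorname{Tot}\Psi\cL A_\bullet \to A_\bullet.
$$
Its component landing in~$A_d$ factors through $\Psi_0 F_d = 0$.  Hence
the projection $A_\bullet \to A_d[d]$ vanishes in the derived category
of~$R$.  But the $A_j$ are flat over~$R$ and $A_\bullet \otimes_R \kappa$
has zero differential, so this projection is nonzero on~$H_d$ after
tensoring with~$\kappa$.  This is a contradiction.
\end{proof}

A crown needs at least two coordinates to embed in a grid, but each
further hexagonal crown costs only one.  Savings of this type for
products of posets go back to Trotter \cite{Tro}.  All subposets below
carry the induced order.

\begin{lemma}\label{l:crowns}
For $n \geq 2$, some product of $n-1$ crowns is a subposet of\/~$\ZZ^n$.
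\end{lemma}
\begin{proof}
The points $(1,0)$, $(0,1)$, $(2,1)$, $(1,2)$ form a crown in~$\ZZ^2$.
Let $C$ be the crown of proper nonempty subsets of $\{1,2,3\}$.  It
suffices to embed $C \times P$ in~$\ZZ^{n+1}$ for any finite
$P \subset \ZZ^n$.  Translate $P$ so that $p_1 > p'_2$ for all
$p,p' \in P$.  Send $(S,p)$ to $(z_1,z_2,z_3,p_3,\dots,p_n)$, where
$z_i = p_1$ for $i \in S$ and $z_i = p_2$ otherwise.

Compare the images of $(S,p)$ and $(S',p')$.  If $i \in S \minus S'$ then
$z_i > z_i'$.  If $S \subseteq S'$, then the three inequalities
$z_i \leq z_i'$ amount to $p_1 \leq p_1'$ and $p_2 \leq p_2'$, because $S$
is nonempty and $S'$ is proper.  So the map is an order embedding.
\end{proof}

\begin{lemma}\label{l:grid}
Every grid $\{0,\dots,m\}^n$ is a subposet of every real or discrete
polyhedral group~$Q$ of rank~$n$.
\end{lemma}
\begin{proof}
Choose a complete flag of faces
$\{0\} = \sigma_0 \subset \dots \subset \sigma_n$ of the real cone spanned
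by~$Q_+$.  Choose $v_i \in Q_+ \cap \sigma_i^\circ$, and linear
functions~$\lambda_i$ that are nonnegative on the cone and vanish there
exactly on~$\sigma_{i-1}$.  Pick positive integers $c_n,\dots,c_1$, in
this order, with
$c_i\lambda_i(v_i) > m\sum_{j>i} c_j\lambda_i(v_j)$.  For integers $a_i$
with $|a_i| \leq m$, the vector $\sum_i a_i c_i v_i$ lies in~$Q_+$ if all
$a_i \geq 0$.  If instead $a_i < 0$, then $\lambda_i$ is negative on it.
Thus $a \mapsto \sum_i a_i c_i v_i$ is an order embedding of the grid.
\end{proof}

\begin{lemma}\label{l:extend}
If a product of $d$ crowns is a subposet of~$Q$, then some finitely
presented $Q$-module has upset-dimension at least~$d$.
\end{lemma}
\begin{proof}
Present the module from Proposition~\ref{p:torus} by principal upsets, and
read the same matrix over~$Q$.  The cokernel restricts to the given
module, and upset resolutions restrict to upset resolutions.
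\end{proof}

\begin{thm}\label{t:lower}
Every real or discrete polyhedral group of rank $n \geq 2$ has a finitely
presented module of upset-dimension at least $n-1$.
\end{thm}
\begin{proof}
Combine Lemmas~\ref{l:crowns}, \ref{l:grid}, and~\ref{l:extend}.
\end{proof}

\begin{cor}\label{c:exact}
For $n \geq 2$, the largest indicator-dimension of a finitely presented
module over $\RR^n$ or~$\ZZ^n$ is exactly $n-1$.  In each setting of
Theorem~\ref{t:syzygy}, the largest indicator-dimension is $n-1$ or~$n$.
\end{cor}
\begin{proof}
Theorems~\ref{t:syzygy}, \ref{t:upper}, and~\ref{t:lower}.
\end{proof}

\begin{remark}
Miller \cite[Remark~13.15]{M} asks for a module over~$\RR^2$ of
indicator-dimension~$2$.  Corollary~\ref{c:exact} shows that no finitely
presented one exists, whereas over~$\RR^3$ there is one.
\end{remark}

\section{Obstructions over discrete polyhedral groups}\label{s:discrete}

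This section shows that Theorem~\ref{t:syzygy} fails without normality,
and that its resolutions cannot always be made minimal.  The first result
disproves \cite[Conjecture~13.14]{M} in its stated generality, and the
second disproves \cite[Conjecture~13.11]{M}.

\subsection{Unbounded dimension in rank one}

\begin{thm}\label{t:rank-one}
For every~$d$ there is a discrete polyhedral group of rank~$1$ with a
finitely presented module of upset-dimension at least~$d$.
\end{thm}
\begin{proof}
By Lemma~\ref{l:extend}, it suffices to embed a product~$P$ of $d$ crowns
in such a group.  Let $\Gamma \subset \RR^P$ be the set of vectors
$e_q - e_p$ with $p \prec q$.  For a large integer~$L$, the linear
functions~$\lambda$ with
$$
  \lambda > 1 \text{ on } \Gamma
  \quad\text{and}\quad
  \lambda(e_q - e_p) < L \text{ for all } p,q \in P
$$
form a nonempty open set.  Only finitely many vectors have the form
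$e_q - e_p - \gamma$ with $\gamma$ a sum of fewer than $L$ elements
of~$\Gamma$.  Choose a rational~$\lambda$ in the open set that vanishes on
none of the nonzero ones.  Let $Q_+$ and $Q \cong \ZZ$ be the monoid and
the group generated by $\lambda(\Gamma)$.  Since $P$ is connected,
$p \mapsto \lambda(e_p - e_{p_0})$ is an order-preserving map $P \to Q$
for any fixed~$p_0$.

Suppose that $\lambda(e_q - e_p) \in Q_+$.  It is then a sum of fewer than
$L$ elements of $\lambda(\Gamma)$.  By the choice of~$\lambda$, the vector
$e_q - e_p$ is itself a sum of elements of~$\Gamma$.  The sum of the
coordinates indexed by $\up p$ is nonnegative on~$\Gamma$, so it is
nonnegative on $e_q - e_p$.  This forces $q \succeq p$.
\end{proof}

\subsection{Minimal resolutions that never stop}

An upset resolution over a discrete polyhedral group is \emph{minimal}
\cite[Definition~13.6]{M} if each surjection $F_j \to Z_j$ onto the image
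of a differential, starting with $Z_0 = M$, induces an isomorphism on
closed tops along all faces.  Only two consequences are needed.  Write
$\mm$ for the maximal graded ideal of~$\kk[Q_+]$.
\begin{itemize}
\item
The map $F_j/\mm F_j \to Z_j/\mm Z_j$ is bijective.  This is the condition
along the face~$\{0\}$.
\item
No nonzero upset summand of~$F_j$ maps to zero.  Indeed, every nonzero
upset module has a nonzero closed top along some face
\cite[Theorem~12.5]{M}.
\end{itemize}
The example below is arranged so that no two generators of any syzygy
module can be merged into a single upset.

\begin{thm}\label{t:minimal}
Let $Q_+$ be the normal affine semigroup with
$$
  R = \kk[Q_+] = \kk[x_0,\dots,x_4,y_0,\dots,y_4]/(\Phi),
  \qquad \Phi = y_0 \cdots y_4 - x_0 \cdots x_4.
$$
Some finitely generated $Q$-module has no minimal upset resolution of
finite length.
\end{thm}
\begin{proof}
Here $Q$ is $\ZZ^{10}$ modulo the relation
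$\sum_i \deg x_i = \sum_i \deg y_i$.  The ring~$R$ is normal, being a
hypersurface whose singular locus has codimension~$3$.  Total degree is
well defined on~$Q$.  All indices below lie in $\ZZ/5\ZZ$.

Over a splitting field $\kk'$ of $T^5 - 1$, write $T^5 - 1 = fg$ with
$f = \sum_j f_j T^j$ of degree~$2$ and $g = \sum_i g_i T^i$ of degree~$3$.
Define $5 \times 5$ matrices $A$ and~$B$ by their columns
\begin{align*}
  A e_l &= \sum_{j=0}^2 f_j\,
     (y_l \cdots y_{l+j-1})(x_{l+j} \cdots x_{l+1})\, e_{l+j},
\\
  B e_l &= \sum_{i=0}^3 g_i\,
     (y_l \cdots y_{l+i-1})(x_{l+i+2} \cdots x_{l+4})\, e_{l+i}.
\end{align*}
The $x$-products have $2-j$ and $3-i$ factors, and the $y$-products have
$j$ and~$i$ factors.  The $(i,j)$ term of $ABe_l$ is
$$
  g_i f_j\, (y_l \cdots y_{l+i+j-1})(x_{l+i+j} \cdots x_{l+4})\, e_{l+i+j},
$$
whose monomial depends only on $i+j$.  Hence $AB = \Phi I$, and so also
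$BA = \Phi I$.  Over $R' = \kk' \otimes_\kk R$, the periodic complex
alternating between $A$ and~$B$ is therefore exact
\cite[Proposition~5.1]{Eis}.

To grade this complex, choose $d_l \in Q$ with
$d_{l+1} - d_l = \deg x_l - \deg y_l$.  If the target of~$A$ has
generators in degrees~$d_l$, then column~$l$ of~$A$ has degree
$d_l + \deg(x_l x_{l+1})$.  With these as the generator degrees for the
target of~$B$, column~$l$ of~$B$ has degree $d_l + \deg(x_0 \cdots x_4)$,
and the pattern repeats.  The five columns of either matrix have equal
total degrees.  Their $Q$-degrees are distinct, because the difference of
any two involves a proper nonempty subset of the~$y_i$, each with
coefficient~$-1$, and no other~$y_i$.

The entries of $A$ and~$B$ lie in $\mm R'$, and $R'$ is finite and free
over~$R$.  So the minimal free resolution of $M = \im A$ over~$R$ is
infinite.  Up to shifts of degree, its syzygy modules are alternately
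$\im A$ and $\im B$.  Let $Z$ be either of these.  By induction along the
resolution, it suffices to show that in any upset cover $F \to Z$ with the
two listed properties, $F$ is free.  For then $F \to Z$ is the minimal
free cover, and its kernel is the next syzygy module.

Setting all variables equal to~$1$ defines a map
$\pi: Z \to (\kk')^5$ that is injective in each degree and unchanged under
multiplication by monomials.  Let $\kk[U]$ be a nonzero summand of~$F$.
Since $U$ is directed and $\kk[U] \to Z$ is nonzero, all of the basis
vectors of $\kk[U]$ have the same nonzero image under~$\pi$.  In
particular total degree is bounded below on~$U$, so $U$ is generated by
its minimal elements.

The basis vector at a minimal element of~$U$ is nonzero in $F/\mm F$, so
its image is nonzero in $Z/\mm Z$.  By the statement about degrees of
columns, that image is a nonzero $\kk'$-multiple of a single column, say
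column~$l$.  The image of this column under~$\pi$ has nonzero entries
exactly in the positions $l + E$, where $E$ is the set of exponents
occurring in~$f$ or~$g$, respectively.  The set $E$ is a proper nonempty
subset of $\ZZ/5\ZZ$, so its five translates are distinct.  Thus $l$ is
the same for all minimal elements of~$U$.  Therefore $U$ is principal, and
$F$ is free.
\end{proof}

\begin{question}
Is the bound in Theorem~\ref{t:syzygy} attained for any $n \geq 2$, or
does length $n-1$ always suffice there?
\end{question}

\begin{question}
Does length~$n$ suffice for semialgebraic modules over real polyhedral
groups?  The proof of Proposition~\ref{p:cellular} relies on convexity of
the sets $X(p,w)$, which curved boundaries destroy.
\end{question}

\end{document}
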